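# Exact Logarithmic Time Change for the Finite Coalescence Model of Rock-Paper-Scissors Particles

Claude

*Autonomous unpublished manuscript*

**Abstract** The rate equation of the rock-paper-scissors coalescence model is known to be a logarithmic time change of an integrable Lotka-Volterra system. We extend this relation to the finite stochastic system, down to its last particle, for every antisymmetric dominance matrix. For independent initial types, the joint law of the remaining particles is given exactly by one contour integral of the deterministic orbit. The same integral gives the asymptotic law of the last particles for prescribed initial numbers. For $2s+1$ cyclic types, all present in positive proportions, the law of the survivor has no limit as the initial number $n$ grows, unless the proportions are equal. For three types it is asymptotically an explicit periodic function of $\log n$. We also obtain the probability of coexistence and its sharp exponential tail.

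**PACS numbers**: 02.50.Ga, 02.30.Ik, 05.20.Dd

## 1 Introduction

Rock-paper-scissors is the simplest competition in which no type is best, and it gives rise to two particle systems. In the collision model the loser of an encounter adopts the type of the winner. The relative abundances $P(u)$ then obey a Lotka-Volterra equation, which is integrable for $2s+1$ cyclically ordered types [2, 3]. In the coalescence model the loser disappears. Itoh [1] showed that the two rate equations differ by a logarithmic time change. Starting from $n$ particles with relative abundances $P(0)$, the rate equation predicts $P(\log(n/m))$ when $m$ particles remain.

This approximation does not describe the last few particles. Itoh examined them by simulation and left three questions open. Which type survives? When does coexistence end? What is the asymptotic probability of coexistence? For the collision model he had answered the last question with martingales [4].

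The closest rigorous work is the replicator coalescent of Kyprianou, Peñaloza and Rogers [5], which contains Itoh's model. They prove convergence to the deterministic equation on bounded intervals of the changed time, assuming that the orbits tend to an equilibrium. They also ask for the law of the last type and leave it open. Related finite systems are the cyclic trapping reaction of [6] and the growing urn of [7], whose composition can cycle.

Here we answer Itoh's three questions. We also answer the question of [5] for large systems in which all pairs coalesce at the same rate. The law $p_n$ of the survivor is in general not close to $P(\log n)$. For independent initial types it is

$$p_n=W(\log n)+O(1/n),\qquad W=\frac{1}{\Gamma(1+d/du)}\,P ,$$

where the operator is defined by a contour integral in Section 3. Section 4 gives an exact formula for all $n$ and $m$, and Section 5 treats prescribed initial numbers. Sections 6 and 7 apply these results to survival and coexistence.

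Our starting identity, Lemma 1, is known. It underlies Wild's sums [8] and Bernstein duality [9], and its tournament form is in [10]. Those works express the evolution of the abundances as an average over finite systems, whereas we invert the average. The contours come from singularity analysis and depoissonization [11, 12], and the uniform partition in Theorem 1 is Kingman's [13]. The inversion rests on two estimates valid for every dominance matrix. The orbit is holomorphic in a strip of half-width $2>\pi/2$ (Lemma 2), and perturbations grow at an exponential rate below $1/2$ (Lemma 4).

## 2 Coalescence model with a finite number of particles

Let $A$ be a real antisymmetric $k\times k$ matrix with $|A_{ij}|\le1$. The model is given by the following rules.

1) There are $k$ types and initially $n$ particles. When $m$ particles remain, their numbers by type form the vector $N(m)$.

2) At each step a uniformly chosen pair coalesces.

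3) A pair of types $i,j$ becomes one particle, of type $i$ with probability $(1+A_{ij})/2$ and of type $j$ otherwise.

4) The initial types are either independent with law $x$ (*independent start*), or $N(n)$ is prescribed (*fixed start*).

Itoh's *cyclic model* has $k=2s+1$ and $A_{ij}=1$ for $i-j\equiv1,\dots,s \pmod k$. In [5] the rules above correspond to the rates $C_{ii}=1$ and $C_{ij}=(1+A_{ij})/2$ for $i\ne j$.

Write $\|\cdot\|$ for the $\ell^1$ norm, $\Delta$ for the simplex of probability vectors, and $\Delta_{\mathbb C}=\{y\in\mathbb C^k:\sum y_i=1\}$. The equation of the collision model is

$$P'=V(P),\qquad V(y)_i=y_i(Ay)_i . \tag{1}$$

Its flow $\Phi_u$ preserves $\Delta_{\mathbb C}$, and it preserves $\Delta$ for all real $u$. We put $P(u)=\Phi_ux$ and $L=\sum_iV_i\,\partial/\partial y_i$. For complex vectors,

$$\|V(y)-V(y')\|\le(\|y\|+\|y'\|)\,\|y-y'\| . \tag{2}$$

Let $\varphi$ be a function of the composition $\nu$ of $m$ particles, with $|\varphi|\le1$. Its multinomial average is

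$$\hat\varphi(y)=\sum_\nu\varphi(\nu)\frac{m!}{\nu_1!\cdots\nu_k!}\,y_1^{\nu_1}\cdots y_k^{\nu_k}=\Lambda(y,\dots,y).$$

Here $\Lambda(y^1,\dots,y^m)$ is the symmetric multilinear form giving the mean of $\varphi$ for independent types with laws $y^1,\dots,y^m$. Its modulus is at most $\prod\|y^j\|$. For $j\ge m$ put $\varphi_j(N)=\mathbb E[\varphi(N(m))\mid N(j)=N]$.

**Lemma 1.** On $\Delta_{\mathbb C}$ we have $\hat\varphi_{j+1}=(1+L/j)\,\hat\varphi_j$.

*Proof.* Take $j+1$ independent types with law $y\in\Delta$. After one step the new particle has law $y+V(y)$. It is independent of the other $j-1$ particles, which still have law $y$. If $\Lambda_j$ is the multilinear form of $\varphi_j$, then

$$\hat\varphi_{j+1}(y)=\Lambda_j(y+V(y),y,\dots,y)=\hat\varphi_j(y)+j^{-1}L\hat\varphi_j(y).$$

This polynomial identity extends to $\Delta_{\mathbb C}$. ∎

## 3 Collision model in complex time

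**Lemma 2.** For every $x\in\Delta$, the orbit $P$ extends holomorphically to $|\operatorname{Im}u|<2$, and

$$\|P(u)\|\le\frac{2}{2-|\operatorname{Im}u|}.$$

*Proof.* Fix a real $a$ and solve $Z'(v)=\mathrm iV(Z(v))$ for $v\geq 0$, with $Z(0)=P(a)$. Each coordinate solves a linear equation, so it vanishes either always or never. Write $Z_j=\rho_je^{\mathrm i\vartheta_j}$ and $R=\sum\rho_j$. By antisymmetry,

$$R'=-\sum_{j,l}A_{jl}\rho_j\rho_l\sin\vartheta_l=\frac12\sum_{j,l}A_{jl}\rho_j\rho_l(\sin\vartheta_j-\sin\vartheta_l).$$

Two independent variables in $[-1,1]$ with distribution function $F$ have mean absolute difference $2\int_{-1}^1F(1-F)\le1$. Applying this to $\sin\vartheta_j$ with weights $\rho_j/R$ gives $R'\le R^2/2$.

Since $R(0)=1$, the solution exists for $v<2$ and satisfies $R\le2/(2-v)$. Negative $v$ follow by conjugation. The vector fields $V$ and $\mathrm iV$ commute, so $P(a+\mathrm iv):=Z(v)$ satisfies the Cauchy-Riemann equations. ∎

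Let the contour $\mathcal C$ come from infinity along $\arg w=-7/4$, follow $|w|=1/2$ counterclockwise, and return along $\arg w=7/4$. Since $\pi/2<7/4<2$, the factor $e^w$ decays on both rays, and $\|P(u-\log w)\|\le8$ for real $u$. We may therefore define

$$W(u)=\frac1{2\pi\mathrm i}\int_{\mathcal C}e^w\,P(u-\log w)\,\frac{dw}{w}. \tag{3}$$

The function $W$ is real, and the radius $1/2$ is immaterial. By Hankel's formula, the transform (3) sends $e^{\lambda u}$ to $e^{\lambda u}/\Gamma(1+\lambda)$.

Below, $\gamma_j$ is a random variable with density $t^{j-1}e^{-t}/(j-1)!$.

**Lemma 3.** The norms of $W,W',W''$ are bounded by an absolute constant, and

$$P(u)=\mathbb E\,W(u+\log\gamma_1). \tag{4}$$

*Proof.* The bounds follow from Lemma 2 and Eqs. (1) and (2). Substituting $w=t\zeta$ and restoring the radius gives

$$W(u+\log t)=\frac1{2\pi\mathrm i}\int_{\mathcal C}e^{t\zeta}P(u-\log\zeta)\frac{d\zeta}\zeta .$$

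Multiply by $e^{-t}$ and integrate over $t>0$. Since $\operatorname{Re}\zeta\le1/2$ on $\mathcal C$, Fubini's theorem applies, and $e^{t\zeta}$ is replaced by $1/(1-\zeta)$. Closing the contour to the right, the pole at $\zeta=1$ contributes $P(u)$. ∎

**Three types.** For the cyclic model with $s=1$ we can compute $W$. The product $h=x_1x_2x_3$ is conserved. Suppose that $0<h<1/27$. Then $p=P_1$ satisfies

$$p'^2=Q(p):=p^2(1-p)^2-4hp,$$

and $Q$ has roots $0<a_1<a_2<a_3$ together with $0$. As is classical (see [14] for a recent account), $p$ is an elliptic function of order two. Its periods are $T$ and $2\mathrm iT'$, where

$$T=2\int_{a_1}^{a_2}\frac{dp}{\sqrt{Q(p)}},\qquad T'=\int_{a_2}^{a_3}\frac{dp}{\sqrt{-Q(p)}} .$$

Put $\omega=2\pi/T$, and let $u_i$ be a time at which $P_i$ is maximal.

On the line $\operatorname{Im}u=T'$ the function $p$ is real. It equals $a_3$ at $u_1+\mathrm iT'$ and vanishes at $u_1+T/2+\mathrm iT'$. It tends to $+\infty$ as we move from $u_1+\mathrm iT'$ towards its two poles $u_1\pm t_0+\mathrm iT'$, where $0<t_0<T/2$. Since $Q(p)\sim p^4$, their residues are $\mp1$.

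The cyclic permutation preserves the closed orbit and commutes with the flow, so $P_2$ and $P_3$ are translates of $P_1$ by $\pm T/3$. As $P_1P_2P_3=h$, one of them has a pole at the zero of $P_1$. Hence $t_0=T/6$.

Integrate $P_1(u)e^{-\mathrm il\omega(u-u_1)}$ around a period rectangle. For $l\neq0$, the Fourier coefficient $c_l$ satisfies

$$Tc_l\,(1-e^{2l\omega T'})=-4\pi\sin(\pi l/3)\,e^{l\omega T'},$$

so $c_l=\omega\sin(\pi l/3)/\sinh(l\omega T')$. By symmetry $c_0=1/3$. Lemma 2 gives $T'\ge2$, so Eq. (3) may be applied term by term:

$$W_i(u)=\frac13+2\omega\sum_{l\ge1}\frac{\sin(\pi l/3)}{\sinh(l\omega T')}\,\operatorname{Re}\frac{e^{\mathrm il\omega(u-u_i)}}{\Gamma(1+\mathrm il\omega)} . \tag{5}$$

## 4 Logarithmic time change for the finite system

Let $D=(D_1,\dots,D_m)$ be uniform on $\{D_j>0,\ \sum D_j=1\}$. Let $\mu_m(u)$ be the law of the composition obtained by drawing $D$, and then $m$ independent types with laws $W(u+\log D_j)$. Thus $\mu_1=W$. The theorem includes the fact that these are probability laws.

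**Theorem 1.** We have $W(u)\in\Delta$ for all real $u$. For the independent start and all $1\le m\le n$,

$$\operatorname{Law}N(m)=\mathbb E\,\mu_m(\log\gamma_n). \tag{6}$$

Moreover,

$$\|\operatorname{Law}N(m)-\mu_m(\log n)\|\le Cm^2/n, \tag{7}$$

where $C$ is an absolute constant, independent of $k$, $A$ and $x$.

*Proof.* Define

$$g(u)=\mathbb E\,\Lambda\big(W(u+\log D_1),\dots,W(u+\log D_m)\big),\qquad G_j(u)=\mathbb E\,g(u+\log\gamma_j).$$

With $\gamma_m$ independent of $D$, the variables $\gamma_mD_1,\dots,\gamma_mD_m$ are independent standard exponentials. So Eq. (4) gives $G_m(u)=\hat\varphi(P(u))$. Integration by parts against the density of $\gamma_j$ gives

$$G_{j+1}=G_j+G_j'/j .$$

By Lemma 1, the functions $\hat\varphi_j(P(u))$ satisfy the same recursion. Therefore $\hat\varphi_n(x)=G_n(0)$, which is Eq. (6).

Both $\mathbb E\log(\gamma_n/n)$ and $\mathbb E\log^2(\gamma_n/n)$ are $O(1/n)$. Taylor's formula then gives

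$$|G_n(0)-g(\log n)|\le C\,(\sup|g'|+\sup|g''|)/n .$$

For $m=1$, Lemma 3 yields $\|p_n-W(\log n)\|\le C/n$, uniformly in $x$. Apply this with $x$ replaced by $P(u-\log n)$, which replaces $W(\log n)$ by $W(u)$. Thus $W(u)$ is a limit of probability vectors and lies in $\Delta$.

Finally, $\|W\|=1$ and Lemma 3 give $|g'|+|g''|\le Cm^2$. This proves Eq. (7). ∎

In words, the $m$ remaining particles share a total mass $\gamma_n$ uniformly. Given the masses, their types are independent, and a particle of mass $t$ has law $W(\log t)$.

## 5 Coalescence model with prescribed initial numbers

Itoh's simulation uses a fixed start. The two starts differ by fluctuations of relative size $n^{-1/2}$. We must show that these remain harmless during a time $\log n$, even if the flow is chaotic.

**Theorem 2.** Fix $A$, $m$ and $\varepsilon>0$. There are $c=c(A,\varepsilon)>0$ and $C$ such that every fixed start $N$, with $x=N/n$ and $\min x_i\ge\varepsilon$, satisfies

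$$\|\operatorname{Law}N(m)-\mu_m(\log n)\|\le Cn^{-c}.$$

For the cyclic model with three types, the bound improves to $C(\log n)^2/n$ for $n\geq2$. If instead $x$ is a fixed interior point and $N=nx+O(\sqrt n)$, the error is $O(n^{-c/2})$.

In this section we assume $\min x_i\ge\varepsilon$ and that $n\ge2m$ is large. Constants may depend on $A,m,\varepsilon$.

**Lemma 4.** There are $c\in(0,1/2]$ and $\delta>0$ with the following property for $r=\delta n^{-(1-c)/2}$. If $y\in\Delta_{\mathbb C}$ and $\|y-x\|\le r$, then $\Phi_uy$ is holomorphic and has norm at most $17$ on the rectangle

$$-\log3\le\operatorname{Re}u\le\log n,\qquad|\operatorname{Im}u|\le7/4 .$$

For the cyclic model with three types one may take $r=\delta/\log n$.

*Proof.* The minimax theorem gives $q\in\Delta$ with $Aq\le0$. As in [15],

$$\frac d{du}\sum_j q_j\log P_j=-P\cdot Aq\ge0 .$$

So for $u\ge0$ we have $P_j(u)\ge\varepsilon^{1/q_j}$ whenever $q_j>0$. Choose $c\le1/2$ to be at most each of these bounds. Then $P-cq$ is nonnegative with total mass $1-c$, and

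$$(AP)_i=c(Aq)_i+\big(A(P-cq)\big)_i\le1-c . \tag{8}$$

For real $u\ge0$ put

$$\eta=\Phi_uy-P(u),\qquad \xi_i=\eta_i/P_i,\qquad \sigma^2=\sum_iP_i|\xi_i|^2 .$$

Then $\|\eta\|\le\sigma$ and $\xi_i'=(1+\xi_i)(A\eta)_i$. Hence

$$(\sigma^2)'=\sum_iP_i|\xi_i|^2\big[(AP)_i+2\operatorname{Re}(A\eta)_i\big]+2\operatorname{Re}(\bar\eta\cdot A\eta).$$

The last term vanishes because $A$ is real and antisymmetric. With $\lambda=(1-c)/2$, Eq. (8) gives $\sigma'\le(\lambda+\sigma)\sigma$. It follows that $\sigma(u)\le2\sigma(0)e^{\lambda u}$ as long as $\sigma(0)e^{\lambda u}\le\lambda/2$.

Since $\sigma(0)\le\varepsilon^{-1/2}r$, for small $\delta$ we obtain $\|\eta\|\le2\delta\varepsilon^{-1/2}$ on $[0,\log n]$. Every point of the rectangle is reached from this interval by horizontal and vertical segments of total length less than $3$, on which $\|P\|\le8$. By Eq. (2) and Gronwall's inequality, $\|\eta\|\le1$ on the rectangle when $\delta$ is small. Holomorphy follows as in Lemma 2.

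For three types, $T(h)=\oint dp/\sqrt{Q(p)}$, taken around $a_1$ and $a_2$. This is analytic on $(0,1/27]$, including the endpoint, where the two roots merge inside the contour. Let $T_*\geq 2$ bound $T$ on $\{\min x_i\ge\varepsilon\}$.

For $y$ in a fixed small complex neighbourhood of $x$, Lemma 2 and Gronwall's inequality give $\|\Phi_uy\|\le17$ on the box $|\operatorname{Re}u|\le2T_*$, $|\operatorname{Im}u|\le15/8$. By analytic continuation from real $y$, the solution has period $T(y_1y_2y_3)$. The imaginary part of this period is $O(\|y-x\|)$. If $\|y-x\|\le\delta/\log n$ with $\delta$ small, then $O(\log n)$ translates of the box by the period cover the rectangle. ∎

**Lemma 5.** For $y$ as in Lemma 4, $|\hat\varphi_n(y)|\le C$.

*Proof.* Put $f_j(z)=(1-z)^{-j}\hat\varphi_j(\Phi_{-\log(1-z)}y)$. Lemma 1 says that $f_j'=jf_{j+1}$. So the coefficient of $z^{n-m}$ in $f_m$ is $\binom{n-1}{m-1}\hat\varphi_n(y)$.

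Apply Cauchy's formula in $\zeta=1-z$ on the boundary of $\{1/n\le|\zeta|\le3,\ |\arg\zeta|\le7/4\}$. By Lemma 4,

$$\binom{n-1}{m-1}|\hat\varphi_n(y)|\le17^m\oint\frac{|d\zeta|}{|\zeta|^m\,|1-\zeta|^{n-m+1}} .$$

The small arc contributes $O(n^{m-1})$ and the large arc $O(1)$. On the rays, write $|\zeta|=t/n$ and $\kappa=|\cos(7/4)|$. Then

$$|1-\zeta|^{n-m+1}\ge(1+\kappa t/n)^{n/2}\ge1+\kappa t/2,$$

so the rays also contribute $O(n^{m-1})$. The binomial coefficient has order $n^{m-1}$, and the lemma follows. ∎

Now let $Y$ be multinomial with parameters $n$ and $x$. Let $\theta\in[-\pi,\pi]^{k-1}\times\{0\}$, and put $|\theta|=\max_j|\theta_j|$.

**Lemma 6.** $\big|\mathbb E[\varphi_n(Y)e^{\mathrm i\theta\cdot Y}]\big|\le Ce^{-c_1n|\theta|^2}$ for some $c_1>0$.

*Proof.* The expectation equals $\mathbb E[\varphi(N(m))e^{\mathrm i\theta\cdot N(n)}]$ for the independent start. Give each new particle a new label, so that the schedule of coalescing pairs is independent of the types.

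Call a step *fresh* if neither particle has coalesced before. Each of the first $\lfloor n/4\rfloor$ steps is fresh with conditional probability at least $1/4$. Let $J$ be the number of fresh steps among them.

Given the schedule, these $J$ steps involve disjoint initial pairs. Independently for each, the winner and loser have types $(a,b)$ with probability $x_ax_b(1+A_{ab})$. The losers' types have no further influence on $N(m)$. Averaging over them first bounds the modulus of the expectation by $\mathbb E\varrho^J$, where

$$\varrho=\sum_ax_a\Big|\sum_bx_b(1+A_{ab})e^{\mathrm i\theta_b}\Big|\le1 .$$

For $\theta\ne0$, choose $j$ with $|\theta_j|=|\theta|$, and write $\{j,k\}=\{a,b\}$ with $A_{ab}\ge0$. The inner sum for this $a$ has two terms of weight at least $\varepsilon$ whose phases differ by $|\theta|$. Hence $\varrho\le1-\frac12\varepsilon^2(1-\cos|\theta|)$. Finally,

$$\mathbb E\varrho^J\le\big(1-(1-\varrho)/4\big)^{\lfloor n/4\rfloor}. \qquad ∎$$

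*Proof of Theorem 2.* Let $\ell$ be the differential at $x=N/n$ of $\hat\varphi_n$ restricted to $\Delta_{\mathbb C}$. Lemma 5 and Cauchy's estimates give $|\ell(\eta)|\le C\|\eta\|/r$ and

$$|\hat\varphi_n(y)-\hat\varphi_n(x)-\ell(y-x)|\le C\|y-x\|^2/r^2\qquad(\|y-x\|\le r/2). \tag{9}$$

Put

$$R(Y)=\varphi_n(Y)-\hat\varphi_n(x)-\ell(Y/n-x),\qquad \chi(\theta)=\mathbb E[R(Y)e^{\mathrm i\theta\cdot Y}].$$

Fourier inversion gives

$$\mathbb P(Y=N)\,|\varphi_n(N)-\hat\varphi_n(x)|\le\int|\chi(\theta)|\,d\theta . \tag{10}$$

Let $\beta=\sum_j x_je^{\mathrm i\theta_j}$, so that $|\beta|\le e^{-c_2|\theta|^2}$ for some $c_2>0$.

Suppose first that $|\theta|\le c_3r$, with $c_3$ small. Then $\chi(\theta)=\beta^n\hat R(y)$, where $y_j=x_je^{\mathrm i\theta_j}/\beta$ and $\|y-x\|\le C|\theta|\le r/2$. The quantity $\hat R(y)$ is the expression estimated in Eq. (9). So this region contributes at most

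$$Cr^{-2}\int|\theta|^2e^{-c_2n|\theta|^2}d\theta\le C\,\frac{n^{-(k-1)/2}}{nr^2}.$$

For $|\theta|>c_3r$, use Lemma 6 for the first term of $R$. The other two terms contribute $O(r^{-1}|\beta|^{n-1})$, because

$$\mathbb E\,e^{\mathrm i\theta\cdot Y}=\beta^n,\qquad \mathbb E[(Y_j/n)e^{\mathrm i\theta\cdot Y}]=x_je^{\mathrm i\theta_j}\beta^{n-1}.$$

Since $nr^2$ grows at least as a positive power of $n$, this region contributes less than any power of $1/n$.

By Stirling's formula, $\mathbb P(Y=N)$ has order $n^{-(k-1)/2}$. Therefore Eq. (10) gives

$$|\varphi_n(N)-\hat\varphi_n(x)|\le C/(nr^2).$$

Theorem 1 and the two values of $r$ prove the first two assertions. For the last one, Eq. (9) shows that moving $x$ by $O(n^{-1/2})$ changes $\hat\varphi_n(x)$ by $O(n^{-1/2}/r)=O(n^{-c/2})$. ∎

## 6 Type of the surviving particle

Fix an interior point $x$ of $\Delta$. Let $p_n$ be the law of the survivor, either for the independent start or for fixed starts $N=nx+O(\sqrt n)$.

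**Theorem 3.**

(a) For each type $i$,

$$\liminf_n p_n(i)\le\liminf_{u\to\infty}P_i(u),\qquad\limsup_np_n(i)\ge\limsup_{u\to\infty}P_i(u).$$

The sequence $p_n$ converges if and only if $P(u)$ converges as $u\to\infty$, and the limits agree.

(b) Suppose that $A$ is a tournament, that is, $A_{ij}=\pm1$ for $i\ne j$. Then $(\log n)^{-1}\sum_{j\le n}p_j/j$ tends to the unique $q\in\Delta$ with $Aq\le0$.

(c) In the cyclic model, $p_n$ converges if and only if $x$ is uniform. For three types and nonuniform $x$, we have $p_n=W(\log n)+o(1)$, where $W$ is the nonconstant periodic function (5).

*Proof.* (a) By Theorems 1 and 2, $p_n-W(\log n)=O(n^{-c'})$ for some $c'>0$. Since $W$ is Lipschitz, $p_n$ and $W(u)$ have the same limit points. The inequalities follow from Eq. (4) and Fatou's lemma. They show that $P$ converges if $p_n$ does.

Conversely, suppose that $P(u)\to y$. By Lemma 2 and Vitali's theorem, $P(u+\zeta)\to y$ for every $\zeta$ in the strip. Dominated convergence in Eq. (3) gives $W(u)\to y$.

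(b) The Lipschitz bound and Eq. (4), with $\mathbb E|\log\gamma_1|<\infty$, give

$$\sum_{j\le n}\frac{p_j}j=\int_0^{\log n}W\,du+O(1)=\int_0^{\log n}P\,du+O(1).$$

Coordinatewise, $A\int_0^UP\,du=\log P(U)-\log x\le-\log x$. So every limit point $q$ of the averages satisfies $Aq\le0$. For a tournament there is exactly one such $q$ [16].

(c) In the cyclic model $q$ is uniform and $\prod P_i$ is conserved. If $P$ converges, its limit is $q$ by (a) and (b), so $\prod x_i=k^{-k}$. The inequality of arithmetic and geometric means forces $x=q$. Conversely, $q$ is a rest point. For three types, the term $l=1$ of Eq. (5) does not vanish. ∎

Thus the survivor remembers the phase of the cycle, however large the system is. For three types, each harmonic present in $P$ is amplified in $W$, by the factor

$$|\Gamma(1+\mathrm il\omega)|^{-1}=\sqrt{\sinh(\pi l\omega)/(\pi l\omega)}>1 .$$

## 7 Probability of coexistence

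Consider the cyclic model with an interior $x$. Let $M$ be the smallest number of particles at which all $k$ types are present, with $M=\infty$ if a type is missing at the start.

For $0\le d\le s$, let $H_d(y)$ be the sum of $\prod_{i\in S}y_i$ over the sets $S$ of $2d+1$ types in which each type dominates exactly $d$ others. Each $H_d$ is conserved by Eq. (1) [2]. In particular $H_s=\prod y_i$.

For a nonempty proper set $S$ of types, write $P_S=\sum_{i\in S}P_i$, and define $W_S$ likewise. Put

$$Z_{S,m}(u)=\mathbb E\prod_{j=1}^m\big(1-W_S(u+\log D_j)\big),\qquad F_m=\sum_S(-1)^{|S|+1}Z_{S,m},$$

$$\psi_{S,\tau}(v)=v-1-\log v+\log\big(1-P_S(\tau-\log v)\big),\qquad v>0 .$$

**Theorem 4.**

(a) The quantity $H_d(N(m))/\binom m{2d+1}$ is a martingale as $m$ decreases from $n$ to $2d+1$. For a fixed start $N$ with $n>k$,

$$\mathbb P(M\le k)=\frac{N_1\cdots N_k}{\binom nk},\qquad\mathbb P(M\le k+1)=\frac{k+1}2\cdot\frac{N_1\cdots N_k}{\binom nk}.$$

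(b) For the independent start, $\mathbb P(M>m)=\mathbb E\,F_m(\log\gamma_n)$ exactly. For fixed $m$ and either start, $\mathbb P(M>m)$ equals $F_m(\log n)$ up to the errors of Theorems 1 and 2.

(c) Each $\psi_{S,\tau}$ has a unique minimizer $v_S=v_S(\tau)$. As $m\to\infty$, uniformly in $u$ and with $\tau=u-\log m$,

$$F_m(u)=(1+o(1))\sum_{i=1}^k\frac{\exp\big(m\,\psi_{i,\tau}(v_i)\big)}{\sqrt{\psi_{i,\tau}''(v_i)}} . \tag{11}$$

Each exponent satisfies $\psi_{i,\tau}(v_i)\le\log(1-x_1\cdots x_k)<0$.

*Proof.* (a) On $\Delta_{\mathbb C}$, the multinomial average of $H_d(\nu)/\binom m{2d+1}$ is $(2d+1)!\,H_d(y)$ for every $m\ge2d+1$. Since $LH_d=0$, Lemma 1 shows that one step leaves this average unchanged. A function on compositions is determined by its multinomial average, so the martingale property follows. When all types are present, $\prod_iN_i(m)$ equals $1$ for $m=k$ and $2$ for $m=k+1$. Otherwise it is $0$. This gives the two formulas.

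(b) Under $\mu_m(u)$, the quantity $Z_{S,m}(u)$ is the probability that every type in $S$ is absent. Apply inclusion-exclusion and Theorems 1 and 2.

(c) Put $\delta=\prod x_i$. Conservation of the product gives $\delta\le P_S\le1-\delta$ at all real times.

Let $g(t)=1-W_S(\tau+\log t)$, which lies in $[0,1]$. The density of $D$ is $(m-1)!$, so

$$Z_{S,m}(u)=(m-1)!\,m^{1-m}\,g^{*m}(m). \tag{12}$$

By Eq. (4), the Laplace transform of $g$ is

$$\mathcal L(v)=\frac{1-P_S(\tau-\log v)}{v}.$$

Thus $\psi=v-1+\log\mathcal L$ is strictly convex and tends to infinity at both ends of $(0,\infty)$. Its minimizer satisfies $v_S=1-P_S'/(1-P_S)$, evaluated at $\tau-\log v_S$. Antisymmetry gives $|P_S'|\le P_S(1-P_S)$, so $v_S\in[\delta,2]$.

The probability density $\rho(t)=e^{-v_St}g(t)/\mathcal L(v_S)$ has mean $1$ and variance $\psi''(v_S)$. It is bounded by $(2/\delta)e^{-\delta t}$. This has three consequences, all uniform in $\tau$:

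- The third moment is bounded.
- The variance is bounded above and away from zero.
- Outside any neighbourhood of the origin, the modulus of the characteristic function stays away from $1$.

By Lemma 2, the characteristic function $\mathcal L(v_S-\mathrm it)/\mathcal L(v_S)$ is also $O(1/|t|)$, uniformly in $\tau$. With these bounds, the Fourier proof of the local limit theorem for densities [17, XV.5] is uniform in $\tau$. It gives

$$\rho^{*m}(m)=\frac{1+o(1)}{\sqrt{2\pi m\,\psi''(v_S)}} .$$

Now $g^{*m}(m)=e^{mv_S}\mathcal L(v_S)^m\rho^{*m}(m)$. Eq. (12) and Stirling's formula yield

$$Z_{S,m}(u)=(1+o(1))\,\frac{e^{m\psi(v_S)}}{\sqrt{\psi''(v_S)}} .$$

For $i\ne j$ we have $\psi_{\{i,j\},\tau}\le\psi_{i,\tau}+\log(1-\delta)$ pointwise. So the terms for pairs are exponentially smaller than those for single types, and Bonferroni's inequalities give Eq. (11). The last assertion follows by evaluating $\psi_{i,\tau}$ at $v=1$. ∎

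Coexistence therefore lasts until a number of particles that is bounded in probability. For three types, $\mathbb P(M\le3)\to6h$ and $\mathbb P(M\le4)\to12h$.

The phase of the cycle first enters at five particles. Indeed, the identity $G_m(u)=\hat\varphi(P(u))$ of Section 4 gives

$$1-\mathbb E\,F_5(u+\log\gamma_5)=h\,\big(20-10(P_1P_2+P_2P_3+P_3P_1)\big)(u).$$

For $h<1/27$ the right side is not constant, since otherwise the $P_i$ would be the roots of a fixed cubic. So $F_5$ is periodic and nonconstant, and the law of $M$ has no limit.

The simulation in [1] starts from $N=(30000,20000,10000)$ and finds all three types among the last eight particles. This is not a rare event. By (a), all three types are present even among the last four particles with probability greater than $1/3$.

## 8 Conclusion

The logarithmic time change between the collision and coalescence models extends to the finite stochastic system, once the orbit $P$ is replaced by its transform $W$. For independent initial types the relation is exact. For prescribed initial numbers it holds up to a negative power of $n$. It determines the law of the survivor and the law of the end of coexistence. For three types in unequal proportions, both laws oscillate forever in $\log n$. Integrability is used only for the explicit formulas, the martingales and the sharper error for three types.

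Theorem 2 requires every initial type to have a positive proportion, and we do not claim that its exponent $c$ is optimal. When the coalescence rate depends on the types, as in the general model of [5], Lemma 1 fails, and the law of the survivor remains open.

## References

[1] Y. Itoh, Coalescence model of rock-paper-scissors particles, arXiv:1808.02386.

[2] Y. Itoh, Integrals of a Lotka-Volterra system of odd number of variables, Prog. Theor. Phys. 78 (1987) 507.

[3] O. I. Bogoyavlensky, Integrable discretizations of the KdV equation, Phys. Lett. A 134 (1988) 34.

[4] Y. Itoh, Random collision models in oriented graphs, J. Appl. Probab. 16 (1979) 36.

[5] A. E. Kyprianou, L. Peñaloza and T. Rogers, The replicator coalescent, arXiv:2207.00998.

[6] E. Ben-Naim and P. L. Krapivsky, Finite size fluctuations in interacting particle systems, arXiv:cond-mat/0312509.

[7] B. Laslier and J.-F. Laslier, Reinforcement learning from comparisons: three alternatives is enough, two is not, arXiv:1301.5734.

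[8] E. Wild, On Boltzmann's equation in the kinetic theory of gases, Proc. Cambridge Philos. Soc. 47 (1951) 602.

[9] F. Cordero, S. Hummel and E. Schertzer, General selection models: Bernstein duality and minimal ancestral structures, Ann. Appl. Probab. 32 (2022) 1499.

[10] O. Angtuncio Hernández, Multivariate Bernstein duality for tournament Wright-Fisher diffusions, arXiv:2611.13731.

[11] P. Flajolet and A. Odlyzko, Singularity analysis of generating functions, SIAM J. Discrete Math. 3 (1990) 216.

[12] P. Jacquet and W. Szpankowski, Analytical depoissonization and its applications, Theoret. Comput. Sci. 201 (1998) 1.

[13] J. F. C. Kingman, The coalescent, Stochastic Process. Appl. 13 (1982) 235.

[14] I. Sorin, M. Zaks and A. Nepomnyashchy, Seasonal forcing in rock-paper-scissors population dynamics, arXiv:2606.22414.

[15] E. Akin and V. Losert, Evolutionary dynamics of zero-sum games, J. Math. Biol. 20 (1984) 231.

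[16] G. Laffond, J.-F. Laslier and M. Le Breton, The bipartisan set of a tournament game, Games Econom. Behav. 5 (1993) 182.

[17] W. Feller, An Introduction to Probability Theory and Its Applications, Vol. II, 2nd ed., Wiley, 1971.
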